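\documentclass[a4paper,fleqn,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\cf}{\mathcal F}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\0}{\boldsymbol 0}
\newcommand{\1}{\boldsymbol 1}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\tG}{\tilde G}
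\newcommand{\tB}{\tilde B}
\newcommand{\tY}{\tilde Y}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Property}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[L\'evy-driven polling systems with random routing]{L\'evy-driven polling systems with random routing: steady state and the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N\ge2$ queues with L\'evy input and a single server that visits them in a random order. For branching disciplines and an arbitrary stationary ergodic route, we give a necessary and sufficient condition for the existence of a steady state at polling instants, and we determine its Laplace--Stieltjes transform. We do the same at an arbitrary epoch. This extends the main results of Boxma, Ivanovs, Kosi\'nski and Mandjes, which require cyclic order, subcritical load and integrable switch-over input.

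The condition at polling instants is an integral test that involves neither the route nor the disciplines, and it can hold at critical load. It remains the exact stability criterion without the branching property and with state-dependent routing, provided that mean visit times grow linearly with the work found. Finally, for Markovian routing and disciplines with asymptotically linear mean visit times, we decide between recurrence and transience at critical load, including on the boundary between the two.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a {\it polling system} one server is shared by several queues. It works at a queue for a time prescribed by a {\it service discipline}, and then spends a switch-over period travelling to the next one. Most exact results on such systems go back to an observation of Resing \cite{Resing}. If the order of visits is cyclic and the disciplines have the {\it branching property}, as the exhaustive and gated disciplines do, then the contents of the queues at the beginnings of cycles form a multi-type branching process with immigration.

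Boxma, Ivanovs, Kosi\'nski and Mandjes \cite{BIKM} developed this theory for L\'evy input, which may be correlated between the queues and may depend on the position of the server. Their main theorems give the Laplace--Stieltjes transform (LST) of the joint steady-state workload, at polling instants and at an arbitrary epoch. They assume that the order is cyclic, that the input during switch-overs has a finite mean, and that the system is subcritical. The last condition reads $\rho_A<0$, where $\rho_A$ is the Perron--Frobenius eigenvalue of the matrix of drifts. They prove instability for $\rho_A>0$ and leave the case $\rho_A=0$ aside. They also point out that a random order of visits lies outside the reach of their method. In later work, the arbitrary-epoch formula was obtained for general disciplines in stable cyclic systems with Poisson arrivals \cite{BKK}, and workload decompositions were found for L\'evy input \cite{BK}.

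Less is known about random routing. For Markovian routing, Poisson arrivals and branching disciplines, Dorsman, Borst, Boxma and Vlasiou \cite{DBBV} derive a functional equation for the joint queue lengths and extract moments from it. Dorsman, Boxma and van der Mei \cite{DBM} find the distribution for two exhaustively served queues, and Fiems and Altman \cite{FA} compute moments for gated service. Vatutin \cite{Vatutin} studies busy periods of polling systems with randomly varying parameters by means of branching processes in a random environment. We too regard the route as an environment. However, the limit theorem for such processes \cite{Key} requires a negative Lyapunov exponent, which excludes critical load.

Stability below critical load is known for very general routing; see Foss and Last \cite{FL}. At critical load, Menshikov and Zuyev \cite{MZ} and MacPhee and Menshikov \cite{MM} classify systems with two queues under moment conditions. More is known for branching processes with immigration. Exact conditions for a limit law were found by Foster and Williamson \cite{FW} for one type and by Kaplan \cite{Kaplan} for several types; see also Kawazu \cite{Kawazu} for the critical multi-type case. Through \cite{Resing}, these results bear on cyclic systems with Poisson arrivals and branching disciplines.

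The closest precedents for our criteria concern the one-dimensional continuous-state branching process with branching mechanism $\Psi$ and immigration mechanism $\Phi$. In the (sub)critical case it has a limit law exactly when $\int_0\Phi/\Psi<\infty$, a result of Pinsky and Li \cite[Theorem 3.20]{Li}. An integral test for its recurrence is due to Duhalde, Foucart and Ma \cite{DFM}. We show that tests of these two forms govern polling systems, even when the workload has no branching structure.

\subsection*{Contribution}
First, we prove an exact stability criterion (Theorem~\ref{thm:stab}). It covers all values of $\rho_A$, makes no moment assumption on the switch-overs, allows state-dependent routing, and does not use the branching property. In particular, a critically loaded system can be stable at polling instants when its input has infinite variance. Second, for branching disciplines and any stationary ergodic route, we find the steady-state LST at polling instants and at an arbitrary epoch, in each case on the whole range where the steady state exists (Theorems~\ref{thm:poll} and~\ref{thm:time}). Third, for Markovian routing and any number of queues, we separate recurrence from transience at critical load, again without the branching property (Theorem~\ref{thm:crit}). For the cyclic model of \cite{BIKM} with an irreducible rate matrix, this settles the critical case.

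The use of the Kella--Whitt martingale follows \cite{BIKM}, and the infinite product is the usual backward iteration for a branching process with immigration. The Lyapunov functions of Section~\ref{sec:crit} are perturbations of the invariant functions in \cite{DFM}, used in the manner of Lamperti \cite{Lamperti}.

\subsection*{Organization of the paper}
Section~\ref{sec:model} describes the model, and Section~\ref{sec:visit} collects estimates that hold for every discipline. Section~\ref{sec:erg} contains the stability criterion. The steady-state distributions are derived in Sections~\ref{sec:poll} and~\ref{sec:time}. Section~\ref{sec:crit} treats recurrence at critical load, with one computation deferred to the Appendix. Section~\ref{sec:disc} says what remains open.

\subsection*{Notation}
Vectors are bold, and inequalities between them hold coordinate-wise. We write $\be_i$ for the $i$th unit vector and $\1$ for the vector of ones. A vector to the left of a matrix is a row. A L\'evy process $\bX$ has Laplace exponent $\phi$ if $\ee e^{-\bu\cdot\bX(t)}=e^{-t\phi(\bu)}$ for $\bu\ge\0$. Standard facts on L\'evy processes can be found in \cite{Kyprianou}. The letter $C$ denotes a finite deterministic constant that may change from line to line.

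\section{Model description}
\label{sec:model}

There are $N\ge2$ queues $Q_1,\dots,Q_N$. While the server is at $Q_i$, the workload vector moves as a L\'evy process $\bA_i=(A_{i1},\dots,A_{iN})$ with Laplace exponent $\phi_i$ and finite mean $\ba_i=\ee\bA_i(1)$. The coordinates $A_{ij}$, $j\ne i$, are subordinators. The coordinate $A_{ii}$ has no negative jumps, and $a_{ii}<0$. Consequently the emptying times
\[
T_i(x)=\inf\{t\ge0:A_{ii}(t)=-x\},\qquad x\ge0,
\]
form a subordinator with mean $x/|a_{ii}|$. In particular, the variables $T_i(x)/x$, $x\ge1$, are uniformly integrable.

As in \cite[Section 7]{BIKM}, we assume that the {\it rate matrix} $A=(a_{ij})$ is irreducible. Its eigenvalue $\rho_A$ of largest real part is then real and simple, and there are positive vectors $\bw,\bp$ with
\[
A\bw=\rho_A\bw,\qquad \bp A=\rho_A\bp,\qquad \bp\cdot\1=1.
\]
We measure workloads in the norm $\|\bx\|=\sum_jw_j|x_j|$.

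Every visit has a {\it type} $k$, taken from a finite set. The type specifies the queue $q(k)$ that is visited, and every queue has at least one type. It also specifies the law of the finite switch-over time $S_k\ge0$ that follows the visit, and the $N$-dimensional subordinator $\hat\bW_k$ that feeds the queues during this time. This subordinator has Laplace exponent $\hat\phi_k$ and is independent of $S_k$. The switch-over input $\bG_k=\hat\bW_k(S_k)$ thus has LST
\[
\tG_k(\bu)=\ee e^{-S_k\hat\phi_k(\bu)}.
\]
We assume that at least one $\bG_k$ is not a.s.\ zero.

{\it Step} $n=0,1,\dots$ consists of a visit and the subsequent switch-over. Let $K_n$ be its type, $I_n=q(K_n)$ its queue, and $\bB_n$ the workload at its beginning (the polling instant). These are adapted to a filtration $(\cf_n)$ that records the past, and we write $\ee_n$, $\pp_n$ for conditioning on $\cf_n$. Given $\cf_n$, with $K_n=k$ and $I_n=i$, the workload during the visit is
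\[
\bX_n(t)=\bB_n+\bA_i(t),\qquad 0\le t\le\tau_n,
\]
with a fresh copy of $\bA_i$. The visit time $\tau_n$ is a stopping time of a filtration which contains $\cf_n$ and in which this copy is a L\'evy process, and $\tau_n\le T_i(B_{n,i})$. These are Assumptions 1 and 2 of \cite{BIKM}. The visit ends with workload $\bY_n=\bX_n(\tau_n)$. Finally, $\bB_{n+1}-\bY_n$ is a fresh copy of $\bG_k$, independent of the visit.

The {\it route} $(K_n)$ may depend on the workloads. We require only that no type is neglected for too long.

\begin{assumption}
\label{as:route}
As $L\to\infty$,
\[
\varepsilon_L:=\sup_n\pp(\text{some type does not occur among }K_n,\dots,K_{n+L-1})\to0.
\]
\end{assumption}

This holds for polling tables, for irreducible Markov chains, and for stationary ergodic sequences in which each type has positive probability. It implies that every type a.s.\ occurs infinitely often.

We shall use three classes of disciplines.

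\begin{prp}[proportional service]
\label{p:prop}
There are $m>0$ and a function $f$, with $f(v)/v\to0$ as $v\to\infty$, such that $\ee_n\tau_n\ge mB_{n,I_n}-f(\|\bB_n\|)$ for all $n$.
\end{prp}

\begin{prp}[asymptotically linear service]
\label{p:lin}
There are $\varepsilon\in(0,1/2]$ and numbers $0<m_k\le1/|a_{q(k)q(k)}|$ such that, for all $n$,
\[
|\ee_n\tau_n-m_{K_n}B_{n,I_n}|\le C(1+\|\bB_n\|)^{1-\varepsilon}.
\]
\end{prp}

\begin{prp}[branching]
\label{p:br}
A visit of type $k$ that finds $x$ units of work in $Q_i$, $i=q(k)$, lasts for a time $\tau^{(k)}(x)$, given by a stopping rule that depends only on $k$ and $x$ and does not vanish identically. Moreover,
\[
\ee\exp\big(-\bu\cdot[x\be_i+\bA_i(\tau^{(k)}(x))]\big)=e^{-x\eta_k(\bu)},\qquad x\ge0,
\]
where $\eta_k$ is the Laplace exponent of an $N$-dimensional subordinator.
\end{prp}

Property~\ref{p:br} is the branching property of \cite{BIKM}. By Wald's identity it gives $\ee\tau^{(k)}(x)=m_kx$, so it implies Property~\ref{p:lin}, which in turn implies Property~\ref{p:prop}. The upper bound on $m_k$ is the value for exhaustive service.

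Our criteria are expressed through the functions
\begin{equation}
\label{eq:PsiPhi}
\Psi(\theta)=-\sum_{i=1}^Np_i\phi_i(\theta\bw),\qquad
\Phi_k(\theta)=1-\tG_k(\theta\bw),\qquad\theta\ge0.
\end{equation}
They depend on the input and the switch-over times only.

\subsection*{Examples}
In the {\it classical model}, $\bA_i(t)=\bW(t)-t\be_i$ and $\hat\bW_k=\bW$ for a single subordinator $\bW$, with exponent $\phi$ and rates $\rho_j=\ee W_j(1)>0$. With $\rho=\sum_j\rho_j$ we have
\[
\bw=\1,\qquad\rho_A=\rho-1,\qquad p_j=\rho_j/\rho,\qquad\Psi(\theta)=\theta-\phi(\theta\1).
\]
Exhaustive and gated service have Property~\ref{p:br}. Serving a queue down to a fixed positive threshold has Property~\ref{p:lin}, but not Property~\ref{p:br}. Markovian routing with switch-over times that depend on both origin and destination is obtained by taking pairs of queues as types. Types can also encode a random choice of the discipline at each visit.

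\section{Estimates for a single visit}
\label{sec:visit}

For $\bu\ge\0$ put
\[
J_n(\bu)=\ee_n\int_0^{\tau_n}e^{-\bu\cdot\bX_n(t)}\,dt.
\]
The process $e^{-\bu\cdot\bA_i(t)}+\phi_i(\bu)\int_0^te^{-\bu\cdot\bA_i(s)}ds$ is a martingale \cite{KW}. Since $\bX_n(t)\ge\0$ for $t\le\tau_n$ and $\ee_n\tau_n<\infty$, optional stopping gives
\begin{equation}
\label{eq:KW}
\ee_ne^{-\bu\cdot\bY_n}=e^{-\bu\cdot\bB_n}-\phi_{I_n}(\bu)J_n(\bu).
\end{equation}
Including the switch-over, we obtain
\begin{equation}
\label{eq:step}
\ee_ne^{-\bu\cdot\bB_{n+1}}-e^{-\bu\cdot\bB_n}
=-\phi_{I_n}(\bu)J_n(\bu)-\big(1-\tG_{K_n}(\bu)\big)\ee_ne^{-\bu\cdot\bY_n}.
\end{equation}

Write $R_i(\bu)=\ba_i\cdot\bu-\phi_i(\bu)$. This function is convex and continuously differentiable on $\rr_+^N$, and it vanishes at $\0$ together with its gradient. Hence $R_i\ge0$, and
\begin{equation}
\label{eq:ray}
-\phi_i(\theta\bw)=-\theta\rho_Aw_i+R_i(\theta\bw).
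\end{equation}
If $\rho_A\le0$, it follows that $0\le-\phi_i(\theta\bw)\le\Psi(\theta)/p_i$. In that case, by Jensen's inequality, $\Psi>0$ on $(0,\infty)$ unless all the processes $\bw\cdot\bA_i$ vanish identically, and then $\Psi\equiv0$.

The first lemma says that a single visit cannot keep the total workload far below its initial value for long.

\begin{lem}
\label{lem:J}
There is $a\in(0,1]$ such that, for every discipline,
\[
J_n(\theta\bw)\le C\|\bB_n\|e^{-a\theta\|\bB_n\|},\qquad0<\theta\le1.
\]
In particular, $\int_0^1J_n(\theta\bw)\,d\theta\le C$.
\end{lem}

\begin{proof}
Let $\bB_n=\bx$ and $I_n=i$. Define $\bz$ by $z_i=w_i$ and $z_j=\delta w_j$ for $j\ne i$, with $\delta\in(0,1)$ so small that $\ba_i\cdot\bz<0$. Then $-\phi_i(\theta\bz)\ge\theta|\ba_i\cdot\bz|$. By the strong Markov property, $y\mapsto\sum_{j\ne i}z_jA_{ij}(T_i(y))$ is a subordinator. It is not zero, because $A$ is irreducible. By concavity, its exponent $\psi$ satisfies $\psi(\theta)\ge\theta\psi(1)>0$ on $(0,1]$.

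The quantity $J_n(\theta\bw)$ can only increase if we replace $\bw$ by $\bz$ and $\tau_n$ by $T_i(x_i)$. Applying \eqref{eq:KW} to this exhaustive visit yields
\begin{align*}
\theta|\ba_i\cdot\bz|\,J_n(\theta\bw)
&\le e^{-\theta\sum_{j\ne i}z_jx_j}\big(e^{-x_i\psi(\theta)}-e^{-\theta w_ix_i}\big)\\
&\le\theta w_ix_i\exp\Big(-\theta\sum_{j\ne i}z_jx_j-\theta\psi(1)x_i\Big),
\end{align*}
which proves the claim.
\end{proof}

At critical load, $-\phi_i(\theta\bw)$ may be much smaller than $\Psi(\theta)$ for some $i$. A small perturbation of the ray $\theta\bw$ removes this difference between the queues.

\begin{lem}
\label{lem:curve}
Let $\rho_A\le0$ and $\Psi\not\equiv0$. There are $\theta_0\in(0,1]$ and a continuous curve $\bu(\theta)$, $0<\theta\le\theta_0$, such that
\[
\0\le\bu(\theta)\le2\theta\bw\qquad\text{and}\qquad-\phi_i(\bu(\theta))\ge\Psi(\theta)/C\quad\text{for all }i.
\]
\end{lem}

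\begin{proof}
If $\rho_A<0$, take $\bu(\theta)=\theta\bw$, and use \eqref{eq:ray} together with $\Psi(\theta)\le\theta\Psi(1)$.

Let $\rho_A=0$. The range of $A$ is the orthogonal complement of $\bp$, and it contains the vector with coordinates $R_i(\theta\bw)-\Psi(\theta)$. Applying a fixed linear right inverse of $A$, we find $\bz(\theta)$ with
\[
\ba_i\cdot\bz(\theta)=R_i(\theta\bw)-\Psi(\theta),\qquad\|\bz(\theta)\|\le C\Psi(\theta)=o(\theta).
\]
Put $\bu(\theta)=\theta\bw+\bz(\theta)$. For small $\theta$ it lies between $\0$ and $2\theta\bw$. Since $\nabla R_i(\0)=\0$,
\[
-\phi_i(\bu(\theta))=\Psi(\theta)+R_i(\bu(\theta))-R_i(\theta\bw)=\Psi(\theta)(1+o(1)).\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:growth}
Let $\rho_A\le0$. Given $\cf_n$, the process $\|\bX_n(t\wedge\tau_n)\|$ is a non-negative supermartingale. For all $L\ge1$ and $\delta>0$ there is $\Lambda\ge1$ such that
\begin{equation}
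\label{eq:growth}
\pp\Big(\max_{0\le l\le L}\|\bB_{n+l}\|>\Lambda(1+\|\bB_n\|)\Big)\le\delta\qquad\text{for all }n.
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $\ba_i\cdot\bw\le0$. It gives $\ee_n\|\bY_n\|\le\|\bB_n\|$. As there are finitely many types, the ratios $(1+\|\bB_{n+1}\|)/(1+\|\bB_n\|)$ form a tight family. So do the products of at most $L$ consecutive ratios.
\end{proof}

\section{Ergodicity}
\label{sec:erg}

The stability condition is
\begin{equation}
\label{eq:S}
\rho_A\le0,\qquad\Psi\not\equiv0,\qquad
\int_0^1\frac{\Phi_k(\theta)}{\Psi(\theta)}\,d\theta<\infty\quad\text{for every }k.
\tag{S}
\end{equation}
In the generality of Section~\ref{sec:model}, the sequence $(\bB_n)$ need not be Markovian or time-homogeneous. We therefore formulate stability as tightness of its averaged laws.

\begin{theorem}
\label{thm:stab}
Let Assumption~\ref{as:route} hold and let $\bB_0$ be deterministic.
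\begin{enumerate}
\item[(i)] If \eqref{eq:S} holds and the disciplines have Property~\ref{p:prop}, then
\[
\lim_{r\to\infty}\ \sup_{M\ge1}\frac1M\sum_{n<M}\pp(\|\bB_n\|>r)=0.
\]
\item[(ii)] If \eqref{eq:S} fails, then for all disciplines and every $r$,
\[
\lim_{M\to\infty}\frac1M\sum_{n<M}\pp(\|\bB_n\|\le r)=0.
\]
If $\rho_A>0$ or $\Psi\equiv0$, then even $\|\bB_n\|\to\infty$ a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $\bu=\bu(\theta)$ from Lemma~\ref{lem:curve} in \eqref{eq:step}, take expectations, and sum over $n<M$. The left side is at most $1-e^{-\bu\cdot\bB_0}\le2\theta\|\bB_0\|$. By concavity, $1-\tG_k(\bu(\theta))\le2\Phi_k(\theta)$ and $\theta\le C\sum_k\Phi_k(\theta)$. Hence
\begin{equation}
\label{eq:avgJ}
\frac1M\sum_{n<M}\ee J_n(\bu(\theta))\le C\sum_k\frac{\Phi_k(\theta)}{\Psi(\theta)},\qquad0<\theta\le\theta_0.
\end{equation}

Fix $\alpha>0$. Call step $n$ {\it heavy} if $v:=\|\bB_n\|\ge r$ and $B_{n,I_n}\ge\alpha v$. Consider a heavy step with $I_n=i$, and let $\xi$ be the first time at which $\|\bX_n(t)\|$ exceeds $Hv$. By Lemma~\ref{lem:growth} and the maximal inequality, $\pp_n(\xi<\tau_n)\le1/H$. By Property~\ref{p:prop},
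\[
\ee_n(\tau_n\wedge\xi)\ge m\alpha v-f(v)-\ee_n\big[T_i(v/w_i);\,\xi<\tau_n\big].
\]
By uniform integrability we can choose $H$ and $r_0\ge1/\theta_0$, depending on $\alpha$, such that the right side is at least $m\alpha v/2$ whenever $r\ge r_0$. For $\theta\le1/v$ and $t<\tau_n\wedge\xi$ we have $\bu(\theta)\cdot\bX_n(t)\le2H$. So in a heavy step
\[
\int_0^{1/r}J_n(\bu(\theta))\,d\theta\ge\int_0^{1/v}J_n(\bu(\theta))\,d\theta\ge\tfrac12m\alpha e^{-2H}.
\]
Integrating \eqref{eq:avgJ} over $(0,1/r)$ and using \eqref{eq:S}, we conclude that for each fixed $\alpha$
\begin{equation}
\label{eq:heavy}
\lim_{r\to\infty}\ \sup_{M\ge1}\frac1M\sum_{n<M}\pp(\text{step $n$ is heavy})=0.
\end{equation}

Now fix $L$ and $\delta$, take $\Lambda$ from \eqref{eq:growth}, and put $\alpha=1/(2\Lambda N\max_jw_j)$. Suppose that $v=\|\bB_n\|>Nr\ge1$. Some queue $Q_j$ has $w_jB_{n,j}\ge v/N$, and its content does not decrease until it is visited. Outside an event of probability $\varepsilon_L+\delta$, this happens in one of the steps $n,\dots,n+L-1$, and the total workload is then at most $2\Lambda v$. That step is heavy. Thus
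\[
\pp(\|\bB_n\|>Nr)\le\varepsilon_L+\delta+\sum_{l<L}\pp(\text{step $n+l$ is heavy}).
\]
Average over $n<M$ and let $r\to\infty$, using \eqref{eq:heavy}. Then let $\delta\to0$ and $L\to\infty$.

(ii) If $\rho_A>0$ or $\Psi\equiv0$, then by \eqref{eq:ray} there is $\theta>0$ with $\phi_i(\theta\bw)\ge0$ for all $i$. By \eqref{eq:KW},
\[
e^{-\theta\|\bB_n\|}\Big/\prod_{j<n}\tG_{K_j}(\theta\bw)
\]
is a non-negative supermartingale, so it is a.s.\ bounded. The product tends to zero, since every type occurs infinitely often. Hence $\|\bB_n\|\to\infty$ a.s.

In the remaining case, $\rho_A\le0$, $\Psi>0$, and $\int_0^1\Phi_k/\Psi=\infty$ for some $k$. Summing \eqref{eq:step} with $\bu=\theta\bw$, $\theta\le1$, gives
\[
\Phi_k(\theta)\sum_{n<M}\ee\big[e^{-\|\bY_n\|};K_n=k\big]\le1+C\Psi(\theta)\sum_{n<M}\ee J_n(\theta\bw).
\]
Divide by $M\Psi(\theta)$, integrate over $(\delta,1)$ and apply Lemma~\ref{lem:J}. This gives
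\[
\limsup_{M\to\infty}\frac1M\sum_{n<M}\ee\big[e^{-\|\bY_n\|};K_n=k\big]\le C\Big(\int_\delta^1\frac{\Phi_k(\theta)}{\Psi(\theta)}\,d\theta\Big)^{-1},
\]
and the right side vanishes as $\delta\to0$. Since $\bY_n\le\bB_{n+1}$, the probabilities $\pp(\|\bB_{n+1}\|\le r',K_n=k)$ have Ces\`aro limit zero for every $r'$. Finally, by \eqref{eq:growth},
\[
\pp(\|\bB_n\|\le r)\le\varepsilon_L+\delta+\sum_{l<L}\pp\big(\|\bB_{n+l+1}\|\le\Lambda(1+r),\,K_{n+l}=k\big).
\]
Average over $n<M$, and let in turn $M\to\infty$, $\delta\to0$ and $L\to\infty$.
\end{proof}

\begin{rem}
\label{rem:S}
Condition \eqref{eq:S} is easy to check. If $\rho_A<0$, then $\Psi(\theta)$ is of order $\theta$, and \eqref{eq:S} says that $\ee\log^+\|\bG_k\|<\infty$ for all $k$.

Now let $\rho_A=0$ and $\Psi\not\equiv0$, and let all $\bG_k$ be integrable. Denote by $\lambda$ the sum of the L\'evy measures of the processes $\bw\cdot\bA_i$, and put $V(x)=1+\int y\min(y,x)\,\lambda(dy)$. By the L\'evy--Khintchine formula, $\Psi(\theta)$ is of order $\theta^2V(1/\theta)$ as $\theta\to0$. So \eqref{eq:S} becomes
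\[
\int_1^\infty\frac{dx}{xV(x)}<\infty.
\]
This fails when the input has finite variance. It holds if $\lambda(y,\infty)$ is of order $y^{-\alpha}$ with $1<\alpha<2$, and also if it is of order $y^{-2}(\log y)^\beta$ with $\beta>0$.
\end{rem}

\section{Steady-state distribution at polling instants}
\label{sec:poll}

In this section and the next, the disciplines have Property~\ref{p:br}. The route $K=(K_n)_{n\in\mathbb Z}$ is stationary and ergodic, with $\nu_k=\pp(K_0=k)>0$ for all $k$. It is exogenous, that is, $\cf_0$-measurable. Let $\vartheta$ denote the shift of the route. A {\it steady state} is a joint law of $(\bB_0,K)$ under which the law of $(\bB_n,\vartheta^nK)$ does not depend on $n$.

Let $\bk_k(\bu)$ be the vector $\bu$ with coordinate $q(k)$ replaced by $\eta_k(\bu)$. Reading the route backwards, define
\[
\bU_0(\bu)=\bu,\qquad\bU_j(\bu)=\bk_{K_{-j}}(\bU_{j-1}(\bu)),\qquad
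\Pi_n(\bu)=\prod_{j=1}^n\tG_{K_{-j}}(\bU_{j-1}(\bu)).
\]
The products $\Pi_n$ decrease to a limit $\Pi_\infty$.

\begin{theorem}
\label{thm:poll}
A steady state exists if and only if \eqref{eq:S} holds. It is then unique, and is given by
\begin{equation}
\label{eq:product}
\ee\big[e^{-\bu\cdot\bB_0}\,\big|\,K\big]=\Pi_\infty(\bu)=\prod_{j=1}^\infty\tG_{K_{-j}}(\bU_{j-1}(\bu)).
\end{equation}
Moreover, for every initial condition,
\begin{equation}
\label{eq:conv}
\ee\big[e^{-\bu\cdot\bB_n};K_n=k\big]\to\tB_k(\bu):=\ee\big[\Pi_\infty(\bu);K_0=k\big].
\end{equation}
If \eqref{eq:S} fails, then $\|\bB_n\|\to\infty$ in probability for every initial condition.
\end{theorem}

\begin{proof}
Property~\ref{p:br} gives
\begin{equation}
\label{eq:affine}
\ee_ne^{-\bu\cdot\bB_{n+1}}=\tG_{K_n}(\bu)\,e^{-\bk_{K_n}(\bu)\cdot\bB_n}.
\end{equation}
Iterating this relation, we get
\begin{equation}
\label{eq:iter}
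\ee_0e^{-\bu\cdot\bB_n}=\big(\Pi_n(\bu)\circ\vartheta^n\big)\exp\big(-(\bU_n(\bu)\circ\vartheta^n)\cdot\bB_0\big).
\end{equation}
Hence $\ee e^{-\bu\cdot\bB_n}\le\ee\Pi_n(\bu)$, with equality if $\bB_0=\0$.

If \eqref{eq:S} fails, Theorem~\ref{thm:stab}(ii) with $\bB_0=\0$ shows that the decreasing sequence $\ee\Pi_n(\bw)$ has Ces\`aro limit zero. It therefore tends to zero. This proves the last claim and rules out a steady state.

Assume \eqref{eq:S}. Theorem~\ref{thm:stab}(i) with $\bB_0=\0$ shows that $\ee\Pi_\infty(\theta\bw)\to1$ as $\theta\to0$. By monotonicity, $\Pi_\infty$ is a.s.\ continuous at $\0$. For a fixed route, each $\Pi_n$ is the LST of a probability law on $\rr_+^N$, and by the continuity theorem so is $\Pi_\infty$. The definition gives
\[
\Pi_\infty(\bu)\circ\vartheta=\tG_{K_0}(\bu)\,\Pi_\infty(\bk_{K_0}(\bu)).
\]
By \eqref{eq:affine}, this means that \eqref{eq:product} defines a steady state.

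We next show that $\bU_n(\bu)\to\0$ in probability. Let $\bZ_n$ be the workload at polling instants in the system with the same route and disciplines, without switch-over input, and with $\bZ_0=\1$. By Lemma~\ref{lem:growth}, $\|\bZ_n\|$ is a non-negative supermartingale, so it is a.s.\ bounded. Lemma~\ref{lem:curve} provides $\bz\ge\0$ with $\phi_i(\bz)<0$ for all $i$. Applying \eqref{eq:KW} to a visit of type $k$ that starts from $\be_{q(k)}$, we see that $\eta_k(\bz)\le z_{q(k)}-\delta$ for some $\delta>0$ and all $k$. Therefore
\[
\ee_ne^{-\bz\cdot\bZ_{n+1}}\ge e^{-\bz\cdot\bZ_n}(1+\delta Z_{n,I_n}),
\qquad\text{so}\qquad
\sum_n\ee\big[Z_{n,I_n}e^{-\bz\cdot\bZ_n}\big]\le1/\delta.
\]
Hence $Z_{n,I_n}\to0$ a.s. Every queue is visited infinitely often, and its content at any polling instant is at most its content at the start of its next visit. So $\bZ_n\to\0$ a.s. By \eqref{eq:iter} for this system, $\ee e^{-\bU_n(\bu)\cdot\1}=\ee e^{-\bu\cdot\bZ_n}\to1$, as required.

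It now follows from \eqref{eq:iter} that, for every initial condition and every bounded measurable function $g$ of the route,
\[
\ee\big[e^{-\bu\cdot\bB_n}g(\vartheta^nK)\big]\to\ee\big[\Pi_\infty(\bu)g(K)\big].
\]
This proves both \eqref{eq:conv} and uniqueness.
\end{proof}

The corresponding steady-state transform at switching instants is
\[
\tY_k(\bu):=\ee\big[e^{-\bu\cdot\bY_0};K_0=k\big]=\tB_k(\bk_k(\bu)).
\]

\begin{rem}
A cyclic route with a uniformly chosen starting point is stationary and ergodic. Grouping the factors of \eqref{eq:product} by cycles gives the product in \cite[Corollary 1]{BIKM}, which is thus valid exactly under \eqref{eq:S}.

For a Markovian route with transition matrix $P$, the transforms satisfy
\[
\tB_l(\bu)=\sum_kP(k,l)\,\tG_k(\bu)\,\tB_k(\bk_k(\bu)).
\]
This is the L\'evy counterpart of the functional equation in \cite{DBBV}. Its $n$th iterate, started from the constants $\nu_k$, is $\ee[\Pi_n(\bu);K_0=l]$, and so decreases to $\tB_l(\bu)$.
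\end{rem}

\section{Steady-state distribution at an arbitrary epoch}
\label{sec:time}

In the steady state, let $D$ be the duration of step $0$ and let $\bF(t)$, $0\le t<D$, be the workload during this step. We say that there is a {\it steady state at an arbitrary epoch} if a steady state exists and $\ee D<\infty$. As in \cite{BIKM}, the workload $\bF$ at an arbitrary epoch is then defined by the Palm inversion formula
\[
\ee e^{-\bu\cdot\bF}=\frac1{\ee D}\,\ee\int_0^De^{-\bu\cdot\bF(t)}\,dt.
\]

\begin{theorem}
\label{thm:time}
There is a steady state at an arbitrary epoch if and only if $\rho_A<0$ and all $S_k$ and $\bG_k$ are integrable. In that case, with $\bg=\sum_k\nu_k\ee\bG_k$,
\begin{equation}
\label{eq:F}
\ee e^{-\bu\cdot\bF}=
\frac{\displaystyle\sum_k\left(\frac{\tB_k(\bu)-\tY_k(\bu)}{\phi_{q(k)}(\bu)}+\tY_k(\bu)\,\frac{1-\tG_k(\bu)}{\hat\phi_k(\bu)}\right)}
{\displaystyle\sum_k\nu_k\ee S_k+\bg(-A)^{-1}\1}.
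\end{equation}
\end{theorem}

At zeros of $\phi_{q(k)}$ the first quotient is extended by continuity. If $\hat\phi_k(\bu)=0$, the second quotient is read as $\ee S_k$.

\begin{proof}
Suppose that a steady state exists. Put $L_i(\bu)=\ee[J_0(\bu);I_0=i]$. As $\bu\downarrow\0$, this increases to $y_i=\ee[\tau_0;I_0=i]$. By stationarity and \eqref{eq:step},
\begin{equation}
\label{eq:balance}
-\sum_i\phi_i(\bu)L_i(\bu)=\sum_k\big(1-\tG_k(\bu)\big)\tY_k(\bu).
\end{equation}

Let $\ee D<\infty$. Then all $y_i$ and $\ee S_k$ are finite. Put $\bu=\theta\be_j$ in \eqref{eq:balance}, divide by $\theta$ and let $\theta\to0$. We find that $\bg$ is finite and that
\begin{equation}
\label{eq:flow}
-\by A=\bg.
\end{equation}
Thus $-\rho_A\,\by\cdot\bw=\bg\cdot\bw>0$, and so $\rho_A<0$.

Conversely, let $\rho_A<0$ and let all $S_k$ and $\bG_k$ be integrable. Then \eqref{eq:S} holds, so a steady state exists. By \eqref{eq:ray} and \eqref{eq:balance},
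\[
|\rho_A|\sum_iw_iL_i(\theta\bw)\le\bg\cdot\bw.
\]
Letting $\theta\to0$ shows that $\by$ is finite. Hence $\ee D=\sum_k\nu_k\ee S_k+\by\cdot\1$ is finite, and by \eqref{eq:flow} it equals the denominator in \eqref{eq:F}.

For the numerator, split the integral over step $0$ according to the type $k$. By \eqref{eq:KW}, the visit contributes $(\tB_k(\bu)-\tY_k(\bu))/\phi_{q(k)}(\bu)$. The switch-over contributes $\tY_k(\bu)\,\ee\int_0^{S_k}e^{-t\hat\phi_k(\bu)}dt$, which is the second term.
\end{proof}

\begin{rem}
The critical steady states of Remark~\ref{rem:S} therefore have steps of infinite mean duration. This explains why they are not detected by the familiar condition $\rho<1$.
\end{rem}

\begin{rem}
If $A$ is reducible or $N=1$, and $\rho_A<0$, one may take $\bw=(-A)^{-1}\1$ and replace $\Psi(\theta)$ by $\theta$. Then $-\phi_i(\theta\bw)\ge\theta$ for all $i$. Theorem~\ref{thm:stab}(i), and the existence statements and formulas of Theorems~\ref{thm:poll} and~\ref{thm:time}, hold with the same proofs, since these do not use Lemma~\ref{lem:J}.
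\end{rem}

\section{Recurrence and transience at critical load}
\label{sec:crit}

Throughout this section $\rho_A=0$ and $\Psi\not\equiv0$; the case $\Psi\equiv0$ is covered by Theorem~\ref{thm:stab}(ii). We choose the unit of work in each queue so that $\bw=\1$. Then $A\1=\0$, so $A$ is the generator of a Markov chain with stationary law $\bp$.

The disciplines have Property~\ref{p:lin}, and $\bB_0$ is deterministic. The route is an irreducible Markov chain, possibly periodic, with transition matrix $P$ and stationary law $\nu$. More precisely,
\[
\pp(K_{n+1}=l\mid\cf_n,\bY_n,\bB_{n+1})=P(K_n,l).
\]
We call the system {\it recurrent} if, for some $r$, a.s.\ $\|\bB_n\|\le r$ infinitely often. We call it {\it transient} if $\|\bB_n\|\to\infty$ a.s.

The order of visits and the disciplines now matter, but only through one constant. To define it, follow a {\it tagged drop} of fluid. When its queue $Q_i$ receives a visit of type $k$, the drop moves to $Q_j$, $j\ne i$, with probability $m_ka_{ij}$. Otherwise it stays where it is. Let $M_k$ be the corresponding stochastic matrix, so that
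\[
\bx M_k=\bx+m_kx_i\ba_i,\qquad i=q(k).
\]
The type and the position of the drop form a finite Markov chain with transition matrix
\[
\mathcal Q((k,j),(l,j'))=P(k,l)M_k(j,j').
\]
This chain may have several closed classes, but the constant we need is the same on all of them.

\begin{lem}
\label{lem:drop}
There is $c>0$ such that every stationary law $\pi$ of $\mathcal Q$ satisfies
\begin{equation}
\label{eq:c}
\sum_{k:\,q(k)=i}\pi(k,i)\,m_k=c\,p_i,\qquad i=1,\dots,N.
\end{equation}
\end{lem}

\begin{proof}
Denote the left side by $y_i$. Stationarity of the position gives $\by A=\0$, so $\by=c(\pi)\bp$ for some $c(\pi)$ that is linear in $\pi$. Under $\pi$, the drop moves in a given step with probability $c(\pi)\sum_ip_i|a_{ii}|$. It cannot stay in one queue forever, so $c(\pi)>0$.

It remains to compare the stationary laws $\pi$ and $\pi'$ of two different closed communicating classes. Since $P$ is irreducible, these classes contain states $(k,j)$ and $(k,j')$ with a common $k$. Start two drops from these states and let them use the same route. They are never in the same queue at the same step, because the classes are disjoint.

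The motion of a drop can be built from three independent ingredients: the route; coin tosses that decide whether it moves when its queue is visited; and its itinerary, an irreducible Markov chain with transition probabilities $a_{ii'}/|a_{ii}|$, $i'\ne i$. Let $j_0=j,j_1,j_2,\dots$ be the itinerary of the first drop, and let $\ell\ge1$ be the first index with $j_\ell=j'$. By the strong Markov property, we may give the second drop the itinerary $j_\ell,j_{\ell+1},\dots$.

Let $N_n$ and $N_n'$ be the numbers of moves of the two drops before step $n$. The integer $\ell+N_n'-N_n$ starts positive, changes by at most one per step, and is never zero. So $N_n<\ell+N_n'$ for all $n$. By the ergodic theorem, $c(\pi)\le c(\pi')$. Equality follows by symmetry.
\end{proof}

Put $\Phi=\sum_k\nu_k\Phi_k$ and
\[
s=\sum_k\nu_k\,\ee\|\bG_k\|,\qquad
\sigma^2=\sum_ip_i\operatorname{Var}(\1\cdot\bA_i(1)),\qquad
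\gamma=\frac{2s}{c\,\sigma^2}.
\]
Here $s,\sigma^2\in(0,\infty]$, and $\gamma\in[0,\infty]$ is defined unless both are infinite.

\begin{theorem}
\label{thm:crit}
Suppose that $s$ and $\sigma^2$ are not both infinite. The system is recurrent if $\gamma<1$ and transient if $\gamma>1$. If $\gamma=1$, it is recurrent or transient according as
\begin{equation}
\label{eq:test}
\int_0^1\frac1{\Psi(\theta)}\exp\Big(-\int_\theta^1\frac{\Phi(z)}{c\,\Psi(z)}\,dz\Big)\,d\theta
\end{equation}
is infinite or finite.
\end{theorem}

We prepare the proof by truncating the infinite moment, if there is one. Write $R_i(\theta)$ for $R_i(\theta\1)=-\phi_i(\theta\1)$, so that
\[
R_i(\theta)=\tfrac12\beta_i\theta^2+\int_{(0,\infty)}(e^{-\theta y}-1+\theta y)\,\lambda_i(dy),
\]
where $\beta_i$ and $\lambda_i$ are the Gaussian variance and the L\'evy measure of $\1\cdot\bA_i$. If $\sigma^2=\infty$, define $R_i^*$ by restricting this integral to $(0,H]$; otherwise let $R_i^*=R_i$. If $s=\infty$, let $\Phi_k^*(\theta)=1-\ee e^{-\theta\min(\|\bG_k\|,H)}$; otherwise let $\Phi_k^*=\Phi_k$. Then $R_i^*\le R_i$ and $\Phi_k^*\le\Phi_k$. For large $H$ we have, as $\theta\to0$,
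\[
\Psi^*(\theta):=\sum_ip_iR_i^*(\theta)\sim\tfrac12\sigma_*^2\theta^2,\qquad
\Phi^*(\theta):=\sum_k\nu_k\Phi_k^*(\theta)\sim s_*\theta,
\]
with $s_*,\sigma_*^2\in(0,\infty)$. Put $\gamma_*=2s_*/(c\sigma_*^2)$. We fix $H$ so large that $\gamma_*<1/2$ if $\sigma^2=\infty$, and $\gamma_*>2$ if $s=\infty$.

Next we average over the route and the position of the fluid. Consider the Poisson equations
\begin{equation}
\label{eq:poisson}
\begin{split}
(Pd_\theta-d_\theta)(k)&=\Phi_k^*(\theta)-\Phi^*(\theta),\\
(\mathcal Qb_\theta-b_\theta)(k,j)&=c\Psi^*(\theta)-m_kR_j^*(\theta)1_{\{j=q(k)\}}.
\end{split}
\end{equation}
Each right side has mean zero under every stationary law of the chain in question; for the second equation this is Lemma~\ref{lem:drop}. So both equations are solvable. Using fixed linear right inverses, we obtain solutions that are continuous in $\theta$, with $|d_\theta|\le C\theta$ and $|b_\theta|\le C\theta^2$ on $(0,1]$. Define
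\[
f_\theta(\bx,k)=e^{-\theta\|\bx\|}\Big(1+d_\theta(k)+\sum_jb_\theta(k,j)x_j\Big).
\]
The following estimate is proved in the Appendix.

\begin{lem}
\label{lem:drift}
Let $v=\|\bB_n\|\ge1$, $K_n=k$, $I_n=i$ and $0<\theta\le1$. Then
\[
\ee_nf_\theta(\bB_{n+1},K_{n+1})-f_\theta(\bB_n,K_n)
=\big(c\Psi^*(\theta)v-\Phi^*(\theta)\big)e^{-\theta v}+\varrho_n(\theta)+\Delta_n(\theta),
\]
where
\begin{align*}
\varrho_n(\theta)&=(R_i-R_i^*)(\theta)\,J_n(\theta\1)-(\Phi_k-\Phi_k^*)(\theta)\,\ee_ne^{-\theta\|\bY_n\|},\\
|\Delta_n(\theta)|&\le C\theta e^{-a'\theta v}\sqrt{\omega(v)}.
\end{align*}
Here $a'>0$, and $\omega$ is a deterministic function with $\omega(v)\to0$ as $v\to\infty$. If $s$ and $\sigma^2$ are finite, then $\omega(v)=O(v^{-\varepsilon})$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
If $s$ and $\sigma^2$ are finite, the integrand in \eqref{eq:test} is regularly varying at zero with index $\gamma-2$. The integral is then infinite for $\gamma<1$ and finite for $\gamma>1$. Define
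\[
\chi(\theta)=
\begin{cases}
\theta^{\varepsilon/4}&\text{if $s,\sigma^2<\infty$ and \eqref{eq:test} is infinite},\\
1/2&\text{if }\sigma^2=\infty,\\
-\theta^{\varepsilon/4}&\text{if $s,\sigma^2<\infty$ and \eqref{eq:test} is finite},\\
-1/2&\text{if }s=\infty.
\end{cases}
\]
We must prove recurrence when $\chi>0$ and transience when $\chi<0$. Put
\[
h(\theta)=\exp\Big(-\int_\theta^1\Big(\frac{\Phi^*(z)}{c\Psi^*(z)}+\frac{\chi(z)}z\Big)dz\Big),\qquad
\mu(\theta)=\frac{h(\theta)}{\Psi^*(\theta)}.
\]
The function $h$ is regularly varying at zero with index $\gamma_*+\chi(0+)>0$. Hence $h(0+)=0$ and $\int_0^1\theta\mu(\theta)\,d\theta<\infty$. Inspecting the four cases, we see that $\int_0^1\mu(\theta)\,d\theta=\infty$ exactly when $\chi>0$, and that $\chi\varrho_n\ge0$ always.

We use the following form of Karamata's Abelian theorem \cite[Section 1.7]{BGT}. If $g$ is positive and continuous on $(0,1]$ and regularly varying at zero with index $\beta>0$, then
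\begin{equation}
\label{eq:abel}
\int_0^1\frac{g(\theta)}\theta\,e^{-\theta v}\,d\theta\sim\Gamma(\beta)\,g(1/v),\qquad v\to\infty.
\end{equation}

Let $\mathcal D_n$ be the integral over $(0,1)$, against $\mu(\theta)\,d\theta$, of the increment in Lemma~\ref{lem:drift}. Integration by parts gives
\[
\int_0^1\big(c\Psi^*(\theta)v-\Phi^*(\theta)\big)e^{-\theta v}\mu(\theta)\,d\theta
=c\int_0^1\frac{\chi(\theta)h(\theta)}\theta\,e^{-\theta v}\,d\theta-ce^{-v}.
\]
By \eqref{eq:abel}, this is asymptotic to a positive multiple of $\chi(1/v)h(1/v)$. Again by \eqref{eq:abel}, the contribution of $\Delta_n$ is $O(\sqrt{\omega(v)}\,h(1/v))$, which is of smaller order. The contribution of $\varrho_n$ is zero or has the sign of $\chi$. So there are $r\ge1$ and $\delta>0$ such that
\begin{equation}
\label{eq:sign}
\operatorname{sign}(\chi)\,\mathcal D_n\ge\delta\,|\chi(1/v)|\,h(1/v)\qquad\text{whenever }v=\|\bB_n\|>r.
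\end{equation}

{\it Recurrence.} Let $\chi>0$, and put
\[
\mathcal V(\bx,k)=\int_0^1\big(1-f_\theta(\bx,k)\big)\mu(\theta)\,d\theta.
\]
Since $|f_\theta(\bx,k)-e^{-\theta\|\bx\|}|\le C\theta$, this differs by a bounded amount from $\int_0^1(1-e^{-\theta\|\bx\|})\mu(\theta)\,d\theta$. Thus $\mathcal V$ is bounded below, is at most $C(1+\|\bx\|)$, and tends to infinity with $\|\bx\|$. The conditional increment of $\mathcal V(\bB_n,K_n)$ is $-\mathcal D_n$.

Start at any step and stop as soon as $\|\bB_n\|\le r$. By \eqref{eq:sign}, the stopped process is a supermartingale that is bounded below. It converges a.s., and the sum of the $\mathcal D_n$ up to the stopping time is a.s.\ finite. If it never stopped, $\|\bB_n\|$ would remain in a compact subset of $[r,\infty)$. By \eqref{eq:sign} the sum would then diverge. So it stops a.s., and the system is recurrent.

{\it Transience.} Let $\chi<0$, so that $\mu$ is integrable, and put
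\[
\mathcal V(\bx,k)=\int_0^1f_\theta(\bx,k)\mu(\theta)\,d\theta+\Lambda e^{-\|\bx\|}.
\]
This function is bounded and continuous, and it tends to zero as $v=\|\bx\|\to\infty$. Restricting the integral to $(1/(2v),1/v)$ shows that $\int_0^1e^{-\theta v}\mu(\theta)\,d\theta\ge vh(1/v)/C$ for large $v$. The terms with $d_\theta$ and $b_\theta$ contribute only $O(h(1/v))$, by \eqref{eq:abel}. Hence the integral in $\mathcal V$ is positive for large $v$, and we can fix $\Lambda>0$ such that $\mathcal V>0$ everywhere.

By \eqref{eq:KW} and Lemma~\ref{lem:J}, $\ee_ne^{-\|\bB_{n+1}\|}$ is exponentially small in $\|\bB_n\|$. After enlarging $r$, \eqref{eq:sign} therefore shows that $\mathcal V(\bB_n,K_n)$ has a negative conditional increment whenever $\|\bB_n\|>r$. Let $\delta_0>0$ be the minimum of $\mathcal V$ on $\{\|\bx\|\le r\}$. Then $\min(\mathcal V(\bB_n,K_n),\delta_0)$ is a positive supermartingale, so it converges a.s. Since $\sigma^2<\infty$, condition \eqref{eq:S} fails, and Theorem~\ref{thm:stab}(ii) implies $\sup_n\|\bB_n\|=\infty$ a.s. The limit is therefore zero, which means that $\|\bB_n\|\to\infty$.
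\end{proof}

\begin{rem}
Suppose that, for some $\delta\in(0,1)$, the $\bG_k$ have moments of order $1+\delta$ and the $\bA_i(1)$ have moments of order $2+\delta$. Then $\Phi(z)/(c\Psi(z))=\gamma/z+O(z^{\delta-1})$, and the system is recurrent if and only if $\gamma\le1$.
\end{rem}

\subsection*{Example}
Take the classical model with $\rho=1$, exhaustive service and one type per queue. Then $m_i=1/(1-\rho_i)$, $\sigma^2=\operatorname{Var}(\1\cdot\bW(1))$, and $s$ is the mean switch-over time per step. By \eqref{eq:c}, $\pi(i,i)=c\rho_i(1-\rho_i)$.

For the cyclic route, $\pi(1,j)=c\rho_j\sum_{i>j}\rho_i$, and these numbers sum to $1/N$. If instead the queues are chosen independently with probabilities $\nu_j$, then the current type is independent of the position of the drop. The numbers $\pi(j,j)/\nu_j$ then sum to one. We obtain
\[
\gamma_{\rm cyclic}=\frac{Ns}{\sigma^2}\sum_j\rho_j(1-\rho_j),\qquad
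\gamma_{\rm random}=\frac{2s}{\sigma^2}\sum_j\frac{\rho_j(1-\rho_j)}{\nu_j}.
\]
For $\nu_j=1/N$ the second value is twice the first. So whenever $1/2<\gamma_{\rm cyclic}<1$, randomizing the order of visits turns a recurrent system into a transient one.

\section{Discussion and concluding remarks}
\label{sec:disc}

For the model of \cite{BIKM}, with an irreducible rate matrix and integrable switch-over input, the critical case splits into three regimes. If $\int_0\theta/\Psi(\theta)\,d\theta<\infty$, there is a steady state at polling instants, given by the same product as in the subcritical case. Otherwise the workload tends to infinity in probability, and Theorem~\ref{thm:crit} (or Theorem~\ref{thm:stab} when $\Psi\equiv0$) decides whether it is recurrent or transient. Only this last alternative depends on the disciplines and on the order of visits.

Some questions remain open. The explicit transforms still require the branching property and an exogenous route; without these we obtain the classification only. Theorem~\ref{thm:crit} does not cover the case in which $s$ and $\sigma^2$ are both infinite, nor non-Markovian routes. Finally, we have not treated reducible rate matrices at critical load, where one critical group of queues may feed another.

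\appendix
\section{Proof of Lemma~\ref{lem:drift}}

Write $\bx=\bB_n$, $\bY=\bY_n$, $\bB=\bB_{n+1}$ and $J=J_n(\theta\1)$. By \eqref{eq:step} and the Markov property of the route,
\begin{align*}
\ee_nf_\theta(\bB,K_{n+1})={}&e^{-\theta v}+R_i^*(\theta)J-\Phi_k^*(\theta)\,\ee_ne^{-\theta\|\bY\|}+\varrho_n(\theta)\\
&+(Pd_\theta)(k)\,\ee_ne^{-\theta\|\bB\|}
+\sum_{l,j}P(k,l)\,b_\theta(l,j)\,\ee_n\big[B_je^{-\theta\|\bB\|}\big].
\end{align*}
Leaving $\varrho_n$ as it is, replace $J$ by $m_kx_ie^{-\theta v}$, the two LSTs by $e^{-\theta v}$, and $\ee_n[\bB e^{-\theta\|\bB\|}]$ by $\bx M_ke^{-\theta v}$. By \eqref{eq:poisson}, the right side becomes
\[
f_\theta(\bx,k)+\big(c\Psi^*(\theta)v-\Phi^*(\theta)\big)e^{-\theta v}+\varrho_n(\theta).
\]
Now $R_i^*$ and $b_\theta$ are $O(\theta^2)$, while $\Phi_k^*$ and $d_\theta$ are $O(\theta)$. Hence $|\Delta_n(\theta)|\le C\theta\,\mathcal E$, where
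\begin{align*}
\mathcal E={}&\theta\,\big|J-m_kx_ie^{-\theta v}\big|
+\big|\ee_ne^{-\theta\|\bY\|}-e^{-\theta v}\big|
+\big|\ee_ne^{-\theta\|\bB\|}-e^{-\theta v}\big|\\
&+\theta\,\big\|\ee_n[\bB e^{-\theta\|\bB\|}]-\bx M_ke^{-\theta v}\big\|.
\end{align*}
We shall prove the two bounds
\begin{equation}
\label{eq:two}
\mathcal E\le Ce^{-a\theta v/4}\qquad\text{and}\qquad\mathcal E\le C(1+\theta v)^2\omega(v).
\end{equation}
Their geometric mean gives the required estimate, with $a'=a/16$.

\subsection*{The first bound}
Lemma~\ref{lem:J} gives $\theta J\le Ce^{-a\theta v/2}$. Since $R_i(\theta)\le C\theta$, it follows from \eqref{eq:KW} that
\[
\ee_ne^{-\theta\|\bB\|}\le\ee_ne^{-\theta\|\bY\|}\le Ce^{-a\theta v/2}.
\]
For the last term of $\mathcal E$, use $\theta\|\bB\|e^{-\theta\|\bB\|}\le e^{-\theta\|\bB\|/2}$ and apply this estimate with $\theta/2$. Each of the subtracted terms contributes at most $C(1+\theta v)e^{-\theta v}$.

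\subsection*{The second bound}
Define
\begin{align*}
\zeta_i(v)&=\min\Big(1,\ \frac1v\sup_{t\le T_i(v)}|\1\cdot\bA_i(t)|\Big),\\
\omega(v)&=v^{-\varepsilon}+\max_k\Phi_k(1/v)+\max_i\ee\Big[\Big(1+\frac{T_i(v)}v\Big)\zeta_i(v)\Big].
\end{align*}
The process $\1\cdot\bA_i$ has mean zero, so $\zeta_i(v)\to0$ a.s.\ by the strong law. Uniform integrability of $T_i(v)/v$ then gives $\omega(v)\to0$.

Suppose that $s$ and $\sigma^2$ are finite. The jumps of $A_{ii}$ are bounded by those of $\1\cdot\bA_i$, so $A_{ii}(1)$ has finite variance. The same then holds for $T_i(1)$, whose Laplace exponent is the inverse of $\theta\mapsto-\phi_i(\theta\be_i)$. Thus $\ee T_i(v)^2\le Cv^2$. Doob's inequality and Wald's second identity give $\ee\zeta_i(v)^2\le C/v$. By the Cauchy--Schwarz inequality, and since $\varepsilon\le1/2$, we get $\omega(v)=O(v^{-\varepsilon})$.

For $t\le\tau_n\le T_i(v)$ we have
\[
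\big|e^{-\theta\|\bX_n(t)\|}-e^{-\theta v}\big|\le\min\big(1,\theta|\1\cdot\bA_i(t)|\big)\le(1+\theta v)\zeta_i(v).
\]
Together with Property~\ref{p:lin}, this bounds the first two terms of $\mathcal E$ as in \eqref{eq:two}. The third term exceeds the second by at most $\Phi_k(\theta)$, and concavity gives
\[
\Phi_k(\theta)\le(1+\theta v)\Phi_k(1/v).
\]

We treat the fourth term in three steps. First, the map $\by\mapsto\by e^{-\theta\|\by\|}$ on $\rr_+^N$ is $1$-Lipschitz and has norm at most $1/(e\theta)$. Therefore
\[
\theta\,\ee_n\big\|\bB e^{-\theta\|\bB\|}-\bY e^{-\theta\|\bY\|}\big\|\le\ee\min(1,\theta\|\bG_k\|)\le2\Phi_k(\theta).
\]
Second, $\ee_n\|\bY\|=v$ by Wald's identity, so
\[
\ee_n\big|\|\bY\|-v\big|=2\,\ee_n(v-\|\bY\|)^+\le2v\,\ee\zeta_i(v).
\]
It follows that
\[
\theta\,\ee_n\big[\|\bY\|\,|e^{-\theta\|\bY\|}-e^{-\theta v}|\big]
\le\theta(1+\theta v)\,\ee_n\big|\|\bY\|-v\big|\le2(1+\theta v)^2\omega(v).
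\]
Third, $\ee_n\bY=\bx+\ba_i\,\ee_n\tau_n$, so Property~\ref{p:lin} gives $\theta\|\ee_n\bY-\bx M_k\|\le C\theta v^{1-\varepsilon}$. Adding these three estimates proves the second bound in \eqref{eq:two}. \hfill$\Box$

\end{document}
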